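\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem*{ques}{Question}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\VC}{\mathrm{VC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A Valuation Criterion for Normal Bases in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N/K$ be a fully ramified Galois or Hopf--Galois $p$-extension of local fields of residue characteristic $p$. The valuation criterion for normal bases is the case $m=1$ of a criterion that recognises bases of $N^m$ from the valuations of their coordinates. With no restriction on the group, the ramification numbers or the characteristic, we show that this criterion holds for all $m$ if and only if, after a tame base change, $N/K$ extends to a torsor under a finite flat group scheme. In such a Galois extension, a single congruence on the valuation forces an element to generate a normal basis over every intermediate field. The case $m=1$ alone does not pass to intermediate fields; this answers a question of de Smit, Florence and Thomas.
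\end{abstract}

\maketitle

\section{Introduction}

By the Normal Basis Theorem, a finite Galois extension $N/K$ with group $G$ is free of rank one over $H=K[G]$, so $N^m$ is free of rank $m$. Over a local field one would like to recognise a basis from valuations alone. Byott and Elder \cite{BE} did this for $m=1$ when $K$ is a finite extension of $\bQ_p$ and $N/K$ is a fully ramified, elementary abelian $p$-extension whose upper ramification numbers are prime to $p$. Here we determine the extensions for which it can be done in every rank.

Let $K$ be a complete discretely valued field of residue characteristic $p$. Let $N/K$ be separable and fully ramified, of degree $n>1$ a power of $p$. We allow $N/K$ to be $H$-Galois for any $K$-Hopf algebra $H$. This means that $\Spec N$ is a torsor under the finite group scheme $\Gamma=\Spec H^*$; the Galois case is $H=K[G]$. Let $v$ be the normalised valuation of $N$, let $d$ be the valuation of the different, and put
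$$c=n-1-d.$$
Call an $m\times m$ matrix $(\rho_{ij})$ over $N$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $v(\rho_{ij})\equiv c \bmod n$ exactly when $i=j$ (zeros are allowed off the diagonal);
\item[(ii)] no term in the expansion of $\det(\rho_{ij})$ has smaller valuation than the diagonal term $\rho_{11}\cdots\rho_{mm}$.
\end{enumerate}
We say that $\VC_m$ holds if the rows of every admissible $m\times m$ matrix form an $H$-basis of $N^m$. Thus $\VC_1$ is the usual criterion: every element of valuation $\equiv c\bmod n$ generates a normal basis. Block diagonal matrices show that $\VC_{m+1}$ implies $\VC_m$.

\begin{thm}\label{main}
Let $N/K$ and $H$ be as above, and let $\delta$ be the largest $K$-dimension of a simple $H$-module. The following are equivalent.
\begin{enumerate}
\item[(a)] $\VC_m$ holds for every $m\geq1$.
\item[(b)] $\VC_\delta$ holds.
\item[(c)] For some finite tame extension $K'/K$, the field $NK'$ is generated over $K'$ by the entries of a matrix $Y\in\GL_r(\cO_{NK'})$, for some $r$, such that $Y^{-1}h(Y)$ has entries in $K'$ for all $h\in H$.
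\item[(d)] For some finite tame extension $K'/K$, the $\Gamma_{K'}$-torsor $\Spec NK'$ is the generic fibre of a torsor under a finite flat group scheme over $\cO_{K'}$.
\end{enumerate}
Moreover, the rank in {\rm(b)} cannot be lowered in general: for every power $s>1$ of $2$ there is a Hopf--Galois extension of $2$-adic fields with $\delta=s$ which satisfies $\VC_{s-1}$ but not $\VC_s$.
\end{thm}

For elementary abelian extensions of $p$-adic fields, (c) is precisely the hypothesis of Byott and Elder (Corollary \ref{old}), and $c$ is congruent modulo $n$ to the largest lower ramification number by the Hasse--Arf Theorem. Their criterion is therefore the rank one conclusion in this special case. Even in rank one the theorem goes much further. Condition (c) is met by nonabelian extensions whose ramification numbers are arbitrarily large compared with $e_K=v_K(p)$ (Example \ref{wreath}). Condition (d) is met by fully ramified $p$-extensions that arise as fibres, over integral points, of isogenies of abelian schemes or formal groups. In the Galois case the conditions pass to fully ramified composita and base changes, and the elements of valuation $c$ are normal over every intermediate field (Corollaries \ref{stable} and \ref{integral}).

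Earlier work concerns $\VC_1$. In characteristic $p$ it always holds, by Thomas \cite{Th} for abelian extensions, Elder \cite{El} for Galois extensions and Byott \cite{By} for Hopf--Galois extensions. It also holds in the presence of a scaffold \cite{BCE}. In characteristic $0$, de Smit, Florence and Thomas proved that a Kummer extension satisfies $\VC_1$ if and only if it is a \emph{unit root} extension, meaning that all its Kummer radicals have valuation in $v(K^\times)$ \cite[Thm.~1.3]{dSFT}. Kummer extensions have $\delta=1$, and Theorem \ref{main} is the nonabelian form of their equivalence, with the matrix $Y$ in place of the radicals. For odd $p$ they also showed that an abelian extension of exponent $p^k$ satisfies $\VC_1$ if and only if each of its cyclic subextensions $F/E$ of degree $|\mu_{p^k}(K)|$ is a unit root extension \cite[Thm.~1.4]{dSFT}. They left open, even for abelian extensions, whether $\VC_1$ for $N/K$ implies $\VC_1$ for $N/L$ when $K\subset L\subset N$ \cite[\S3]{dSFT}. Example \ref{cyclic} shows that it does not.

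The use of trace duality below follows \cite{dSFT}. A link between Galois module structure and finite flat group schemes appears in Bondarko's study of rings of integers that are free over Hopf orders \cite{Bo}; we need no freeness. Lemma \ref{bar} adapts Barabanov's extremal norms \cite{Ba} from the theory of the joint spectral radius, for whose ultrametric version see \cite{Br}.

When $\delta>1$, Theorem \ref{main} does not classify the extensions that satisfy $\VC_1$ alone. Example \ref{cyclic} shows that they form a strictly larger class, already among cyclic extensions. The examples in the last statement of the theorem use Hopf algebras that are not group algebras, which leaves the

\begin{ques}
For $H=K[G]$, can $\delta$ in (b) be replaced by a rank depending only on $p$?
\end{ques}

\section{Preliminary Results}

Keep the notation of the introduction. Extend $v$ to an algebraic closure of $K$, so that $v(K^\times)=n\bZ$. Write $\cO_F$ and $\fp_F$ for the valuation ring and maximal ideal of a field $F$, fix a prime element $\pi$ of $N$, and put $\Tr=\Tr_{N/K}$. Over a separable closure, $H$ becomes the group algebra of a group of order $n$, and $N$ becomes the algebra of functions on that group \cite{GP}. Hence
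\begin{equation}\label{adj}
\Tr(h(x)y)=\Tr(x\,\bar h(y)),
\end{equation}
where $h\mapsto\bar h$ is the antipode. So under the pairing $\sum_j\Tr(x_jy_j)$ on $N^m$, the orthogonal complement of an $H$-submodule is an $H$-submodule.

We start with two examples. The first shows what can go wrong with $\VC_1$ alone.

\begin{exmp}\label{cyclic}
Let $p$ be odd, $K=\bQ_p(\zeta_p)$, $L=K(\zeta_{p^2})$ and $a=1-\zeta_p$. Since $\zeta_p$ is the norm of $1-a^{1/p}$, local class field theory embeds $K(a^{1/p})$ in a cyclic extension $N_1/K$ of degree $p^2$. We have $N_1\cap L=K$, and $N_1L=L(x)$ with $x^{p^2}\in L$. A generator of $\Gal(N_1L/L)$ multiplies $x$ by a primitive $p^2$th root of unity $\zeta$. It therefore multiplies the norm $y\in N_1$ of $x$ by $\mathrm N_{L/K}(\zeta)=\zeta^p$. Thus $y\in K^\times a^{j/p}$ with $p\nmid j$. As $v(y)=pv(x)$, we get $v(x)\notin v(L^\times)$.

Let $\chi$ and $\kappa$ be characters of the absolute Galois group of $K$ that cut out $N_1$ and $K(\zeta_{p^4})$, and let $N$ be the field cut out by $\kappa\chi$. Then $N/K$ is cyclic of degree $p^3$ and contains $L$, so it is fully ramified. Over $L$ it has a Kummer generator $\xi x$, with $\xi$ a root of unity. So $N/L$ is not a unit root extension, and \emph{$\VC_1$ fails for $N/L$}.

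On the other hand, the breaks of the three steps of degree $p$ in $N/K$ are the lower breaks of $N/K$. They are all congruent modulo $p$ to the break $p-1$ of $L/K$ \cite[IV, \S2, Prop.~11]{Se}. A Kummer extension of degree $p$ that is not a unit root extension has break divisible by $p$ \cite[IV, \S2, Ex.~4]{Se}. So by \cite[Thm.~1.4]{dSFT}, quoted above, \emph{$\VC_1$ holds for $N/K$}.
\end{exmp}

The second shows the reach of condition (c).

\begin{exmp}\label{wreath}
Let $Q$ be any $p$-group of order $g>1$, and let $q=p^k>1$. We construct an extension of $p$-adic fields that satisfies (c), has group $C_q\wr Q$, and has an upper ramification number exceeding $(k-1)e_K$. Let $\ord$ be the valuation with $\ord p=1$, and put $\epsilon=1/(8qg)$.

Some $p$-adic field $K_0$ has a Galois extension with group $Q^4$ \cite[VII, \S5]{NSW}. Since $\Gal(K_0^{\rm ur}(\mu_{p^\infty})/K_0)$ has no quotient $C_p^4$, one of the four resulting $Q$-extensions, say $F_0$, is linearly disjoint from $K_0^{\rm ur}(\mu_{p^\infty})$. Put $K=K_0(\mu_{p^j})$ and $F=F_0K$. Then $F/K$ is fully ramified with group $Q$, and $\ord\mathfrak D_{F/K}\to0$ as $j\to\infty$ \cite[\S3.2]{Ta}. Take $j$ so large that $\mu_q\subset K$, $\ord\mathfrak D_{F/K}<\epsilon$ and $2/e_K<\epsilon$. Choose $\theta\in F$ of trace $1$ and $t,z\in K$ with
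$$-\epsilon<\ord\theta\leq0,\qquad \epsilon\leq\ord t\leq2\epsilon,\qquad \tfrac12\leq\ord z\leq\tfrac12+\epsilon,\qquad p\nmid v_K(z).$$
Put $\alpha=1+\theta z$ and $N=F(x_\tau:\tau\in Q)$, where $x_\tau^q=\tau\alpha$.

The norm $\beta\in K$ of $\alpha$ has $v_K(\beta-1)=v_K(z)$. So $K(\beta^{1/p})/K$ has break $b=pe_K/(p-1)-v_K(z)>e_K/(p-1)$, and its different has $\ord>1/p>\epsilon$. Hence $\beta$ is not a $p$th power in $F^{\rm ur}$. Every nonzero left ideal of $\bF_p[Q]$ contains $\sum_\tau\tau$, so the $\tau\alpha$ are independent modulo $p$th powers in $F^{\rm ur}$. Thus $N/K$ is fully ramified with group $C_q\wr Q$. By class field theory its cyclic subextension $K(\beta^{1/q})$ has an upper number at least $b+(k-1)e_K$.

Let $I$ be the augmentation ideal of $\cO_K[Q]$. Since $I^g\subset p\,\cO_K[Q]$, the lattice $\Lambda=\sum_{0\leq i<g}t^{-i}I^i$ is a ring, and $t^g\Lambda\subset\cO_K[Q]\subset\Lambda$. Consider two operators on $N[Q]$: left multiplication $Y_0$ by
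$$\sum_\tau\tau(\theta)\tau^{-1}=1+\sum_\tau\tau(\theta)(\tau^{-1}-1),$$
and the diagonal operator $D:\tau\mapsto x_\tau\tau$. We have $\ord(\theta t)>0$ and $\ord(x_\tau-1)>1/(4q)\geq\ord t^g$. So in a basis of $\Lambda$ both operators are congruent to the identity modulo $\fp_N$. An element of $\Gal(N/K)$ above $\sigma\in Q$ sends $x_\tau$ to $\zeta_\tau x_{\sigma\tau}$ with $\zeta_\tau\in\mu_q$. It sends $Y=Y_0D$ to $Y\sigma\,\mathrm{diag}(\zeta_\tau)$, and only the identity fixes $Y$. This is (c), with $K'=K$.
\end{exmp}

The proof of Theorem \ref{main} rests on three lemmas. The first is essentially \cite[Prop.~1.1]{dSFT}.

\begin{lem}\label{trace}
For $x\in N^\times$ we have $v(\Tr x)\geq v(x)-c$, with equality if and only if $v(x)\equiv c\bmod n$.
\end{lem}

\begin{proof}
Let $j=v(x)$. We have $\Tr(\fp_N^j)=\fp_K^{\lfloor (j+d)/n\rfloor}$, and $n\lfloor (j+d)/n\rfloor\geq j-c$ with equality exactly when $j\equiv c\bmod n$. In that case $\Tr(\fp_N^{j+1})\neq\Tr(\fp_N^j)$. Since $\fp_N^j=\cO_Kx+\fp_N^{j+1}$, the element $\Tr x$ then generates $\Tr(\fp_N^j)$.
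\end{proof}

\begin{rem}
As in \cite{BE}, no class other than $c$ can serve. Take $\rho$ of valuation $c$ and trace $1$. If $v(x)\not\equiv c\bmod n$, then $x-\Tr(x)\rho$ has the same valuation as $x$ and lies in the proper submodule $\ker\Tr$.
\end{rem}

A \emph{norm} on a finite-dimensional $K$-space $U$ will mean a map $w:U\to\mathbb R\cup\{\infty\}$ such that
$$w(au)=v(a)+w(u),\qquad w(u+u')\geq\min\{w(u),w(u')\},$$
and $w(u)=\infty$ only for $u=0$. Without the last condition it is a \emph{seminorm}. A linear map is \emph{contractive} if it never decreases $w$. Since $K$ is complete and discretely valued, $U$ has an orthogonal basis $(e_j)$, and every subspace of $U$ is the image of a contractive projection \cite[\S2.4]{BGR}. The tensor product norm on $N\otimes_KU$ is given by
$$w\Bigl(\sum_j x_j\otimes e_j\Bigr)=\min_j\bigl(v(x_j)+w(e_j)\bigr),\qquad w\Bigl(\sum_{i=0}^{n-1}\pi^i\otimes u_i\Bigr)=\min_i\bigl(i+w(u_i)\bigr).$$
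We let $H$ act on $N\otimes_K U$ through the first factor. A \emph{retraction} is a contractive $K$-linear map $\nu:N\otimes_K U\to U$ with $\nu(1\otimes u)=u$ for all $u$.

If $K'/K$ is finite and tame, then $0,\dots,n-1$ are distinct modulo $v(K'^\times)$. So $N'=NK'$ is fully ramified of degree $n$ over $K'$, it is Hopf--Galois for $H'=K'\otimes_K H$, and $1,\pi,\dots,\pi^{n-1}$ is an orthogonal $K'$-basis of $N'$. In particular, a retraction remains a retraction when scalars are extended to $K'$.

\begin{lem}\label{retr}
$\VC_m$ holds if and only if, for every normed space $U$ of dimension $m$, no retraction $N\otimes_K U\to U$ vanishes on a nonzero $H$-submodule.
\end{lem}

\begin{proof}
Assume $\VC_m$, and let $\nu$ be a retraction. Identify $U$ with $K^m$ by an orthogonal basis, and put $w_j=w(e_j)$. Then $\nu(y)_i=\sum_j\Tr(\rho_{ij}y_j)$ for some matrix $(\rho_{ij})$, and $(\Tr\rho_{ij})$ is the identity matrix. If $\rho_{ij}\neq0$, apply $\nu$ to $x\otimes e_j$, where $v(\rho_{ij}x)=c$. Contractivity and Lemma \ref{trace} give
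\begin{equation}\label{weights}
v(\rho_{ij})-c\geq w_j-w_i .
\end{equation}
Since $\Tr\rho_{ii}=1$, Lemma \ref{trace} and \eqref{weights} give $v(\rho_{ii})=c$. For $i\neq j$ we have $\Tr\rho_{ij}=0$, so $v(\rho_{ij})\not\equiv c$. Summing \eqref{weights} along a permutation gives (ii). The matrix is therefore admissible, and its rows generate $N^m$. A submodule of $\ker\nu$ is orthogonal to these rows, and so is zero.

Conversely, let $(\rho_{ij})$ be admissible. After scaling its rows by elements of $K^\times$ we have $v(\rho_{ii})=c$. Give the edge $i\to j$ of the complete directed graph the length $v(\rho_{ij})-c$, possibly infinite. By (ii) no cycle has negative length. Let $w_j$ be the least length of a path ending at $j$, the empty path included. Then \eqref{weights} holds. Give $U=K^m$ the norm $\min_j(v(u_j)+w_j)$, and define $T:N^m\to U$ by $T(y)_i=\sum_j\Tr(\rho_{ij}y_j)$.

By Lemma \ref{trace}, $T$ is contractive. Its restriction $T_0$ to $U$ has units on the diagonal, and $v(\Tr\rho_{ij})>w_j-w_i$ for $i\neq j$ by (i). So $T_0$ is an isometry, and $T_0^{-1}T$ is a retraction. It vanishes on the orthogonal complement of the submodule generated by the rows. That complement is thus zero, so the rows generate $N^m$. They form a basis because $\dim_KH=n$.
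\end{proof}

The last lemma supplies the norm against which we shall test the criterion.

\begin{lem}\label{bar}
Let $T_1,\dots,T_{n-1}$ be matrices acting on $V=K^r\neq0$ with no common invariant subspace other than $0$ and $V$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] There is a norm $w$ on $V$ with $\min_i\bigl(i+w(T_iu)\bigr)\leq w(u)$ for all $u\in V$.
\item[(2)] There are $\epsilon>0$ and $C$ such that every entry of every product $T_{i_1}\cdots T_{i_k}$ has valuation at least $\epsilon k-(i_1+\dots+i_k)-C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0(u)$ be the least valuation of a coordinate of $u$, and define seminorms
$$f_k(u)=\min_{i_1,\dots,i_k}\bigl(i_1+\dots+i_k+f_0(T_{i_1}\cdots T_{i_k}u)\bigr).$$
Let $a_k$ be the least value of $f_k$ on the standard basis. Then $f_{k+l}\geq a_l+f_k$, and so $a_{k+l}\geq a_k+a_l$. If some $a_l$ is positive or infinite, this gives (2).

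Suppose instead that $a_k\leq0$ for all $k$. Put $b_k=\min_{j\leq k}a_j$ and
$$w(u)=\liminf_{k\to\infty}\bigl(f_k(u)-b_k\bigr)\ \geq f_0(u).$$
Since $\liminf$ commutes with finite minima, $w$ is a seminorm, and its least value on the standard basis is $\liminf(a_k-b_k)$. This value is finite: either the $b_k$ are bounded, or $a_k=b_k$ infinitely often. Furthermore
$$\min_i\bigl(i+w(T_iu)\bigr)=\liminf_{k\to\infty}\bigl(f_{k+1}(u)-b_k\bigr).$$
The right side is at least $a_1+w(u)$. So the proper subspace $\{u:w(u)=\infty\}$ is invariant, hence zero, and $w$ is a norm. The right side is also at most $w(u)$, because $b_k\geq b_{k+1}$. This gives (1).
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the equivalence, in which (a)$\Rightarrow$(b) is trivial, and then construct the examples.

\smallskip
(b)$\Rightarrow$(c). Let $\phi_0,\dots,\phi_{n-1}:N\to K$ be the coordinate functions for the basis $1,\pi,\dots,\pi^{n-1}$. Then $\phi_0$ is a retraction. Since $\VC_1$ holds, Lemma \ref{retr} shows that the functionals $\phi_0\circ h$, for $h\in H$, have no common zero other than $0$. So $h\mapsto\phi_0\circ h$ is a bijection from $H$ to the dual of $N$. Define a basis $X_0=1,X_1,\dots,X_{n-1}$ of $H$ by $\phi_0\circ X_i=\phi_i$, and put
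$$X=\sum_{i=0}^{n-1}\pi^i\otimes X_i\in N\otimes_KH.$$
For every $h'\in H$ the map $(\phi_0\circ h')\otimes1$ sends $X$ to $h'$, as one checks on the basis $(X_i)$. It therefore sends both $(h\otimes1)(X)$ and $X\cdot(1\otimes h)$ to $h'h$. Hence
\begin{equation}\label{period}
(h\otimes1)(X)=X\cdot(1\otimes h)\qquad(h\in H).
\end{equation}

Let $V$ be a simple $H$-module, and apply Lemma \ref{bar} to the action of $X_1,\dots,X_{n-1}$ on $V$. Suppose that (1) holds, with norm $w$. Define $\iota:V\to N\otimes_K V$ by $\iota(u)=\sum_i\pi^i\otimes X_iu$. By \eqref{period}, $\iota(V)$ is a nonzero submodule for the action of $H$ on the first factor. For $u,u'\in V$,
\begin{align*}
w\bigl(1\otimes u'+\iota(u)\bigr)&=\min\Bigl\{w(u'+u),\ \min_{i\geq1}\bigl(i+w(X_iu)\bigr)\Bigr\}\\
&\leq\min\{w(u'+u),w(u)\}\leq w(u').
\end{align*}
So $1\otimes u'+\iota(u)\mapsto u'$ is well defined and contractive on $1\otimes V+\iota(V)$. Composing it with a contractive projection onto this subspace gives a retraction that vanishes on $\iota(V)$. As $\dim V\leq\delta$, this contradicts (b), by Lemma \ref{retr}.

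Thus (2) holds on every simple module. Let $H$ act on itself by left multiplication, in a basis adapted to a composition series. The $X_i$ are then block triangular. An entry of $X_{i_1}\cdots X_{i_k}$ is a sum of terms, each a product of at most $n-1$ entries of off-diagonal blocks and at most $n$ entries of products of consecutive diagonal blocks. So (2) holds on $H$ too, for suitable $\epsilon$ and $C$.

Take $f$ prime to $p$ with $n/f\leq\epsilon$, and let $K'$ be obtained by adjoining an $f$th root of a prime element of $K$. For $1\leq i<n$ choose $a_i\in K'$ with $i-\epsilon\leq v(a_i)<i$. By (2), all products of the $a_iX_i$ have entries of valuation at least $-C$. So the $a_iX_i$ generate an $\cO_{K'}$-order $\Lambda'$ in $H'$, and
\begin{equation}\label{unit}
X=1+\sum_{i\geq1}(\pi^i/a_i)\otimes a_iX_i\ \in\ 1+\fp_{N'}\otimes_{\cO_{K'}}\Lambda'.
\end{equation}
Let $Y$ be the matrix of left multiplication by $X$ in a basis of $\Lambda'$. It lies in $\GL_n(\cO_{N'})$ by \eqref{unit}, and $Y^{-1}h(Y)$ has entries in $K'$ by \eqref{period}. Its entries span $N'$ over $K'$, because the matrices of the $X_i$ are linearly independent.

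\smallskip
(c)$\Rightarrow$(d). We may assume that $K'=K$. The map $\varrho(h)=Y^{-1}h(Y)$ is a $K$-algebra homomorphism $H\to M_r(K)$, that is, a homomorphism of group schemes $\Gamma\to\GL_r$. Since the entries of $Y$ generate $N$, the matrix $Y$ defines a closed immersion of $T=\Spec N$ into $\GL_r$. The relation $h(Y)=Y\varrho(h)$ says that $\Gamma$ acts on $T$ by right translation through $\varrho$. The torsor $T$ is trivialised over $N$ by the point $Y$. So $\varrho$ is a closed immersion, and $T_N=Y\cdot\Gamma_N$ inside $\GL_{r,N}$.

Let $\mathcal T$ and $\mathcal G$ be the schematic closures of $T$ and $\Gamma$ in $\GL_{r,\cO_K}$. Such closures are flat, and they commute with products and with flat base change (cf.\ \cite[\S2.1]{Ra}). So $\mathcal G$ is a flat subgroup scheme that acts on $\mathcal T$. Because $Y\in\GL_r(\cO_N)$, we also have
$$\mathcal T_{\cO_N}=Y\cdot\mathcal G_{\cO_N}.$$
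The coordinate ring of $\mathcal T$ is $\cO_K[Y_{ij},1/\det Y]\subset\cO_N$, so $\mathcal T$ is finite. By faithfully flat descent from $\cO_N$, the group scheme $\mathcal G$ is finite and $\mathcal T$ is a $\mathcal G$-torsor.

\smallskip
(d)$\Rightarrow$(a). A retraction that vanishes on a nonzero submodule still does so after a tame extension of scalars. So by Lemma \ref{retr} we may again assume that $K'=K$. Let $A\subset\cO_N$ be the coordinate ring of the torsor, and let $\Lambda\subset H$ be the order dual to the coordinate ring of the group scheme. The torsor condition says that $A\otimes_{\cO_K}\Lambda\to\End_{\cO_K}(A)$ is bijective.

In particular, any linear map $\phi:A\to\cO_K\subset A$ can be written as $\sum_j\alpha_j\lambda_j$ with $\alpha_j\in A$ and $\lambda_j\in\Lambda$. Modulo $\fp_K$, the coordinate function $\phi_0$ is the residue map of $\cO_N$, which is multiplicative. Hence $\phi\equiv\phi_0\circ\sum_j\phi_0(\alpha_j)\lambda_j\bmod\fp_K$. By Nakayama's Lemma, every linear map $A\to\cO_K$ lies in $\phi_0\circ\Lambda$. This applies to each $\phi_i$.

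Now let $U$ be a normed space and let $0\neq y\in N\otimes_KU$. By the previous paragraph, the finitely generated $\cO_K$-module $(\phi_0\otimes1)(\Lambda y)$ contains every coordinate $(\phi_i\otimes1)(z)$ of every $z\in\Lambda y$. In particular it is nonzero. Choose $z=\sum_i\pi^i\otimes u_i\in\Lambda y$ with $w(u_0)$ minimal. Then $u_0\neq0$ and $w(u_i)\geq w(u_0)$ for all $i$, so $w(z-1\otimes u_0)>w(u_0)$. For any retraction $\nu$ it follows that
$$\nu(z)=u_0+\nu(z-1\otimes u_0)\neq0.$$
Thus $\nu$ does not vanish on $Hy$, and Lemma \ref{retr} gives (a).

\smallskip
Before turning to the examples, we record a consequence of the equivalence.
\begin{enumerate}
\item[$(*)$] If, for some finite tame $K'/K$, the field $N'$ contains an $H'$-stable line $K'x$ with $v(x)\notin v(K'^\times)$, then (a)--(d) fail.
\end{enumerate}
Indeed, both this hypothesis and (c) persist when the tame extension is enlarged. So if (c) held, we could assume that $N'/K'$ satisfies (c), and hence $\VC_1$. But the map $a+bx\mapsto a$ on $K'+K'x$ is contractive, and it extends to a retraction that vanishes on $K'x$.

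Let $s>1$ be a power of $2$. Let $K/\bQ_2$ be fully ramified of degree $s$, with prime element $\varpi$. For the rest of the proof, rescale valuations and norms so that $v(\varpi)=1$. Let $E/K$ be unramified of degree $s$ with group $\Delta$, and choose $\eta\in\cO_E$ whose residue generates a normal basis of $\bF_{2^s}/\bF_2$. For $\tau\in\Delta$ and $S\subset\Delta$ put
$$x_\tau=\sqrt{\varpi(1+\tau(\eta)\varpi)},\qquad x_S=\prod_{\tau\in S}x_\tau,\qquad\eta_S=\sum_{\tau\in S}\tau(\eta).$$
Then $x_S^2=\varpi^{|S|}u_S$ with $u_S\equiv1+\eta_S\varpi\bmod\varpi^2$. If $S\neq\emptyset$ then $\eta_S$ is a unit, so $x_S^2$ is not a square in any unramified extension of $E$. Hence $M=E(x_\tau:\tau\in\Delta)$ is fully ramified over $E$, with group $J\cong C_2^s$.

Extend the action of $\Delta$ to $M$ by $\sigma(x_\tau)=x_{\sigma\tau}$. It normalises $J$. By Galois descent, $N=M^\Delta$ is fully ramified of degree $2^s$ over $K$ and is $H$-Galois for $H=E[J]^\Delta$, with $E\otimes_KN=M$ and $E\otimes_KH=E[J]$. As $H$ is a product of subfields of $E$, we have $\delta\leq s$. By $(*)$, applied to $Ex_\tau$, the criterion $\VC_\delta$ fails. It remains to prove $\VC_m$ for $m=s-1$, which also forces $\delta=s$.

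Let $\nu$ be a retraction for a space $U$ of dimension $m$, and extend scalars to $E$. For $x\in M$ let $\nu_x$ be the endomorphism $u\mapsto\nu(x\otimes u)$ of $E\otimes_KU$. Write $w(T)=\inf_{u\neq0}(w(Tu)-w(u))$ for an endomorphism $T$. Then $\nu_1=1$ and $w(\nu_x)\geq v(x)$, and $\nu_x$ is defined over $K$ when $x\in N$. Every nonzero $E[J]$-submodule contains some $x_S\otimes u\neq0$. So it suffices to show that each $\nu_{x_S}$ is invertible. For $|S|$ even this is clear, since $x_S\in\varpi^{|S|/2}(1+\fp_M)$.

Let $|S|$ be odd. As $\cO_E/2\cO_E\cong\bF_{2^s}[\varpi]/(\varpi^s)$, we can write $u_S\equiv a^2(1+\gamma^2\varpi)\bmod2$ with $a\in\cO_E^\times$, $\gamma\in\cO_E$ and $\gamma^2\equiv\eta_S\bmod\varpi$. The element $\sum_{\tau\in S}\tau$ is a unit of the local ring $\bF_2[\Delta]$. So the residue of $\eta_S$ generates a normal basis, and the residue of $\gamma$ has degree $s$ over $\bF_2$. Put
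$$y=x_S/(a\varpi^{(|S|-1)/2}),\qquad y_1=y-\gamma\varpi.$$
Then $y_1^2\equiv\varpi\bmod2\varpi\cO_M$. Hence $v(y_1)=1/2$, and $(\tau y_1-y_1)^2\equiv0\bmod2\varpi\cO_M$ for $\tau\in\Delta$. Take $\theta\in\cO_E$ of trace $1$ and put $\xi=\sum_\tau\tau(\theta y_1)\in N$. We obtain $y=\xi+\gamma\varpi+\omega$ with $v(\xi)=1/2$ and $v(\omega)\geq(s+1)/2$. Therefore
$$\varpi^{-1}\nu_y=(B+\gamma)+R,\qquad B\in\End_K(U),\quad w(B)\geq-\tfrac12,\quad w(R)\geq\tfrac{s-1}2.$$
Now $\det(B+\gamma)$ is a monic polynomial in $\gamma$ of degree $m<s$, with coefficients in $K$. Since $1,\gamma,\dots,\gamma^m$ have independent residues, $v(\det(B+\gamma))\leq0$. Cramer's rule in an orthogonal basis gives $w((B+\gamma)^{-1})\geq-(m-1)/2$. Thus $w((B+\gamma)^{-1}R)>0$, and $\nu_y$ is invertible, as required.
\end{proof}

The extensions of \cite{BE,Th,El,By} satisfy the criterion in every rank.

\begin{cor}\label{old}
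Conditions {\rm(a)--(d)} always hold if $K$ has characteristic $p$. If $K$ is a finite extension of $\bQ_p$ and $H=K[G]$ with $G$ elementary abelian, they hold if and only if the upper ramification numbers of $N/K$ are prime to $p$.
\end{cor}

\begin{proof}
In characteristic $p$ the augmentation ideal of $H$ is nilpotent. So $\delta=1$, and every nonzero submodule of $N$ contains the invariants $K$. Lemma \ref{retr} gives (b).

In the second case take $K'=K(\zeta_p)$. This multiplies the upper numbers by an integer prime to $p$. The upper numbers of $N'/K'$ are the breaks of its subextensions $K'(a^{1/p})$ of degree $p$, and such a break is prime to $p$ exactly when $p\mid v_{K'}(a)$. If all of them are prime to $p$, then $N'$ is generated by $p$th roots of units, and (c) holds with $Y$ diagonal. Otherwise $(*)$ applies.
\end{proof}

\begin{cor}\label{stable}
Let $N/K$ be Galois, with $H=K[G]$, and suppose it satisfies {\rm(a)--(d)}. Then so do the following, whenever they are fully ramified: its Galois subextensions, its base changes $NL/L$ for $L/K$ finite, and its compositum with another such extension of $K$. In particular, every $\rho\in N$ with $v(\rho)\equiv c\bmod n$ generates a normal basis of $N$ over every intermediate field.
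\end{cor}

\begin{proof}
A retraction for a subextension $N_1$ extends to one for $N$, by means of a contractive projection $N\to N_1$. So (a) passes to $N_1$ by Lemma \ref{retr}. For $NL/L$, use the same matrix $Y$ and the tame extension $K'L/L$. For a compositum, use a block diagonal matrix. Finally, let $K\subset L\subset N$. By transitivity of the different, the integers $c$ for $N/K$ and for $N/L$ are congruent modulo $[N:L]$, so the last statement is $\VC_1$ for $N/L$.
\end{proof}

The valuation also controls the lattice that the element generates.

\begin{cor}\label{integral}
Assume {\rm(a)--(d)}. There is an $\cO_K$-order $\Lambda$ in $H$ such that, for $\rho\in N$ with $v(\rho)\equiv c\bmod n$, the lattice $\Lambda\rho$ depends only on $v(\rho)$. If also $H=K[G]$ and $\rho\in\cO_N$, then $\cO_N/\cO_K[G]\rho$ has length $v(\rho)-c-d/2$ over $\cO_K$.
\end{cor}

\begin{proof}
Use the notation of (b)$\Rightarrow$(c), and define $\rho_0\in N$ by $\phi_0(x)=\Tr(\rho_0x)$. First let $v(\rho)=c$. The functional $x\mapsto\Tr(\rho x)$ equals $\phi_0\circ\lambda$, where $\lambda=\sum_i\Tr(\rho\pi^i)X_i$. By Lemma \ref{trace}, $\Tr\rho$ is a unit and $v(\Tr(\rho\pi^i))\geq i>v(a_i)$ for $i\geq1$. So $\lambda$ is a unit of $\Lambda'$, and hence of $\Lambda'\cap H$. Let $\Lambda$ be the image of $\Lambda'\cap H$ under the antipode. By \eqref{adj} we have $\rho=\bar\lambda\rho_0$, so $\Lambda\rho=\Lambda\rho_0$. Scaling by $K^\times$ gives the first statement.

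If $H=K[G]$, then \eqref{period} gives $1\otimes\lambda=X\cdot\sum_{\sigma}\sigma(\rho)\otimes\sigma$. Take determinants in the regular representation. By \eqref{unit}, $\det(\sigma\tau^{-1}\rho)_{\sigma,\tau}$ is a unit when $v(\rho)=c$. By scaling, the discriminant of $\cO_K[G]\rho$ is $\fp_K^{2(v(\rho)-c)}$ whenever $v(\rho)\equiv c\bmod n$. The discriminant of $\cO_N$ is $\fp_K^d$, and the formula follows.
\end{proof}

\end{document}
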